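\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Hor}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\opp}{\mathrm i}
\newcommand{\ess}{\mathsf E}
\newcommand{\op}{\operatorname}
\newcommand{\supp}{\op{supp}}
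\newcommand{\id}{\op{id}}
\newcommand{\ba}{\backslash}

\begin{document}

\title[Conformal measure rigidity beyond transverse subgroups]{Conformal measure rigidity and horospherical ergodicity beyond transverse subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove conformal measure rigidity and the ergodicity of horospherical foliations for Zariski dense subgroups of semisimple groups which need not be transverse, or even regular. For measures of divergence type, it suffices that the subgroup be transverse at one limit point. This holds for all transverse subgroups and for rank one convex projective groups. For discrete faithful representations and boundary maps into the Furstenberg boundary, we also remove the injectivity of the boundary map, which is assumed in the theorems of Tukia, Yue, Kim--Oh, Kim, and Kim--Zimmer.

For the subgroups above, we show that divergence type is equivalent to strong approximate transitivity. Under the latter condition, horospherical ergodicity and rigidity for injective boundary maps hold for every countable Zariski dense subgroup.
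\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The final step in Mostow's proof of his rigidity theorem concerns only the sphere at infinity: an equivariant boundary map which respects the Lebesgue measure class comes from an isometry. Sullivan \cite{Sullivan}, Tukia \cite{Tukia} and Yue \cite{Yue} showed that this remains true for rank one discrete subgroups of divergence type, with conformal measures in place of the Lebesgue measure.

Kim--Oh \cite{KO} brought this problem to higher rank by means of self-joinings. Kim \cite[Theorem 1.4]{Kim} proved it for hypertransverse subgroups, regular faithful representations, and boundary maps which are continuous embeddings. The strongest version known to us is due to Kim--Zimmer; the terminology is recalled below.

\begin{theorem}[{Kim--Zimmer, \cite[Section 1.2.3]{KZ1}}]\label{thm.KZ}
Let $G_1,G_2$ be non-compact simple Lie groups with trivial centers, $\Ga<G_1$ a Zariski dense $\theta_1$-transverse subgroup, and $\nu_1$ a quasi-conformal measure of divergence type on $\F_{\theta_1}$. Let $\rho:\Ga\to G_2$ be a Zariski dense representation with an injective measurable boundary map $f:\F_{\theta_1}\to\F_{\theta_2}$. If $f_*\nu_1$ is not singular to some $\rho(\Ga)$-quasi-conformal measure, then $\rho$ extends to a Lie group isomorphism $G_1\to G_2$.
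\end{theorem}

They deduce this from a theorem on abstract Patterson--Sullivan systems, and they also indicate a variant for non-transverse groups. The present paper weakens two hypotheses of Theorem \ref{thm.KZ}: the transversality of $\Ga$ and the injectivity of $f$. It also extends the second main theorem of \cite{Kim}, the ergodicity of horospherical foliations.

Let $G$ be a connected semisimple real algebraic group. We use the notation of \cite{Kim}. Thus $P=MAN$ is a minimal parabolic subgroup, $\fa=\op{Lie}A$, and $G=K(\exp\fa^+)K$ is a Cartan decomposition with Cartan projection $\mu:G\to\fa^+$. The set of simple roots is $\Pi$ and the opposition involution is $\opp$. A non-empty $\theta\subset\Pi$ determines the boundary $\F_\theta=G/P_\theta$, where $P_\Pi=P$, and the subspace $\fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha$. Let $p_\theta:\fa\to\fa_\theta$ be the orthogonal projection and $\mu_\theta=p_\theta\circ\mu$. For $g_n\in k_n(\exp\fa^+)K$ with $k_n\in K$, we write $g_n\to\xi\in\F_\theta$ if $\alpha(\mu(g_n))\to\infty$ for all $\alpha\in\theta$ and $k_nP_\theta\to\xi$. The limit set $\La^\theta$ of a Zariski dense $\Ga<G$ is its unique minimal closed invariant subset of $\F_\theta$.

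\subsection*{Conformal measures}
The Iwasawa cocycle $\sigma:G\times\F_\theta\to\fa_\theta$ is given by $\sigma(g,kP_\theta)=p_\theta(u)$, where $k\in K$ and $gk\in K(\exp u)N$. In terms of the Busemann map, $\sigma(g,\xi)=\beta^\theta_\xi(g^{-1},e)$. For $\psi\in\fa_\theta^*$, a $\Ga$-quasi-invariant Borel probability measure $\nu$ on $\F_\theta$ is \emph{$(\Ga,\psi)$-quasi-conformal} if there is $C\ge1$ such that
$$C^{-1}e^{-\psi(\sigma(\ga^{-1},\xi))}\le\frac{d\ga_*\nu}{d\nu}(\xi)\le Ce^{-\psi(\sigma(\ga^{-1},\xi))}$$
for all $\ga\in\Ga$ and $\nu$-a.e.\ $\xi$. It is \emph{conformal} if $C=1$, and of \emph{divergence type} if
$$\sum_{\ga\in\Ga}e^{-\psi(\mu_\theta(\ga))}=\infty.$$
Unlike \cite{Kim}, we do not require $\psi$ to be $(\Ga,\theta)$-proper, that is, we do not require $\psi(\mu_\theta(\ga))\to+\infty$ as $\ga\to\infty$ in $\Ga$.

\subsection*{Weakly transverse subgroups}
A discrete subgroup $\Ga$ is \emph{$\theta$-regular} if $\alpha(\mu(\ga))\to\infty$ as $\ga\to\infty$ in $\Ga$, for each $\alpha\in\theta$. It is \emph{$\theta$-transverse} if, in addition, distinct points of $\La^{\theta\cup\opp(\theta)}$ are always in general position. We replace these two global conditions by a condition at one point.

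\begin{definition}\label{def.weak}
Let $\Ga<G$ be a Zariski dense discrete subgroup. We call $x_0\in\La^\theta$ a \emph{visibility point} if every sequence $g_n\in\Ga$ with
$$\|\sigma(g_n^{-1},x_0)-\mu_\theta(g_n^{-1})\|\to\infty$$
converges to $x_0$. We call $\Ga$ \emph{weakly $\theta$-transverse} if $\mu_\theta|_\Ga$ is proper and $\Ga$ has at least one visibility point.
\end{definition}

Properness of $\mu_\theta|_\Ga$ is automatic when $G$ is simple. In rank one, the displayed quantity is twice the Gromov product of $x_0$ and the orbit point $g_nK$.

Every Zariski dense transverse subgroup is weakly transverse. So is every Zariski dense discrete group of automorphisms of a properly convex domain which contains a rank one element. Among the latter are groups which carry measures of divergence type and are not $\theta$-regular for any $\theta$. See Proposition \ref{prop.examples} and Example \ref{ex.Benoist}.

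\subsection*{Rigidity theorems}
Let $G_1,G_2$ be connected non-compact simple real algebraic groups with trivial centers, and let $\theta_i\subset\Pi_i$ be non-empty. Given $\rho:\Ga\to G_2$ and a quasi-invariant measure $\nu_1$ on $\F_{\theta_1}$, a \emph{boundary map} is a measurable $\rho$-equivariant map $f:\F_{\theta_1}\to\F_{\theta_2}$ defined $\nu_1$-a.e. Our main result is the following.

\begin{theorem}[Conformal measure rigidity]\label{thm.main}
Let $\Ga<G_1$ be a Zariski dense weakly $\theta_1$-transverse subgroup and $\nu_1$ a $\Ga$-quasi-conformal measure of divergence type on $\F_{\theta_1}$. Let $\rho:\Ga\to G_2$ be a Zariski dense representation with a boundary map $f:\F_{\theta_1}\to\F_{\theta_2}$. Assume one of the following:
\begin{enumerate}
\item[(a)] $f$ is injective on a conull set;
\item[(b)] $\rho$ is discrete and faithful, and either $\theta_2=\Pi_2$ or $\rho(\Ga)$ is weakly $\theta_2$-transverse.
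\end{enumerate}
If $f_*\nu_1$ is not singular to some $\rho(\Ga)$-quasi-conformal measure, then $\rho$ extends to a Lie group isomorphism $G_1\to G_2$.
\end{theorem}

Case (a) contains Theorem \ref{thm.KZ}. Case (b) puts no condition on $f$, and to our knowledge it is new already for Anosov subgroups. The theorem is false if both (a) and (b) are dropped (Remark \ref{rmk.branched}).

Suppose that $\Ga$ is transverse and that $\nu_1$ is a conformal measure of divergence type for a proper linear form. Kim--Zimmer \cite[Section 1.1]{KZ2} proved that every Zariski dense $\rho$ then has a unique boundary map $f_\rho:\F_{\theta_1}\to G_2/P_2$. Hence case (b) gives a statement in which nothing is assumed about boundary maps.

\begin{corollary}
For such $\Ga$ and $\nu_1$, let $\rho:\Ga\to G_2$ be any discrete faithful Zariski dense representation. Either $\rho$ extends to a Lie group isomorphism, or $(f_\rho)_*\nu_1$ is singular to every $\rho(\Ga)$-quasi-conformal measure on $G_2/P_2$, including the Lebesgue measure.
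\end{corollary}

\subsection*{Arbitrary Zariski dense subgroups}
For general discrete subgroups, divergence type does not imply that conformal measures of different dimensions are singular.

\begin{example}\label{ex.SL3}
Let $\Ga=\op{SL}_3(\Z)$ act on $\F_\theta=\mathbb P(\R^3)$. For $s>3$, let $\nu_s$ be the normalization of $\sum_v\|v\|^{-s}\delta_{[v]}$, where $v$ runs over primitive integer vectors. This is a conformal measure with Poincar\'e series $\sum_\ga\|\ga\|^{-s}$. The stabilizer of a primitive vector already has at least $cR^4$ elements of norm at most $R$ for large $R$. So the measures $\nu_s$, $3<s\le4$, are of divergence type, and they are all equivalent.
\end{example}

The appropriate substitute is a notion due to Jaworski \cite{Jaworski}. A quasi-invariant probability measure $\nu$ is \emph{strongly approximately transitive} (SAT) if
$$\sup_{\ga\in\Ga}\nu(\ga^{-1}B)=1\quad\text{for every Borel set }B\text{ with }\nu(B)>0.$$
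A SAT measure is ergodic, and its image under an equivariant map is SAT.

\begin{theorem}\label{thm.SAT}
Let $\Ga<G$ be a Zariski dense weakly $\theta$-transverse subgroup. A $(\Ga,\psi)$-quasi-conformal measure on $\F_\theta$ is SAT if and only if it is of divergence type. In that case there is at most one $(\Ga,\psi)$-conformal measure on $\F_\theta$.
\end{theorem}

Stationary measures are a second source of examples. If the support of a random walk generates a Zariski dense $\Ga$ as a semigroup, then $\F_\theta$ with its stationary measure is a quotient of the Poisson boundary, and hence SAT (\cite{BQ}, \cite{Jaworski}). By Furstenberg's discretization, this includes the Lebesgue measure when $\Ga$ is a lattice \cite[Chapter VI]{Margulis}. The next two theorems assume neither regularity nor discreteness.

\begin{theorem}\label{thm.general}
Case \textup{(a)} of Theorem \ref{thm.main} holds for every countable Zariski dense subgroup $\Ga<G_1$ and every SAT $\Ga$-quasi-conformal measure $\nu_1$.
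\end{theorem}

\begin{theorem}[Singularity between conformal measures]\label{thm.singular}
Let $\Ga<G$ be a countable Zariski dense subgroup and $\nu$ a SAT $(\Ga,\psi)$-quasi-conformal measure on $\F_\theta$. Then $\nu\perp\nu'$ for every $(\Ga,\psi')$-quasi-conformal measure $\nu'$ on $\F_\theta$ with $\psi'\ne\psi$.
\end{theorem}

For Anosov and transverse subgroups, results of this type are in \cite{LO,Kim,BCZZ,KZ2}. We do not know whether divergence type implies SAT for every Zariski dense discrete subgroup of a simple group when $\theta=\Pi$.

\subsection*{Ergodicity of horospherical foliations}
The group $G$ acts on the horospherical foliation $\Hor_\theta=\F_\theta\times\fa_\theta$ by $g(\xi,u)=(g\xi,u+\sigma(g,\xi))$. A $(\Ga,\psi)$-conformal measure $\nu$ defines the $\Ga$-invariant Burger--Roblin measure
$$dm_\nu^{\op{BR}}=e^{\psi(u)}\,d\nu(\xi)\,du,$$
which is equivalent to $\nu\otimes du$. For $\nu$ of divergence type, its ergodicity is due to Roblin \cite{Roblin} in rank one, to Lee--Oh \cite{LO} for $\Pi$-Anosov subgroups, and to Kim \cite[Theorem 1.11]{Kim} for hypertransverse subgroups. These are the transverse subgroups whose limit set is modeled on a proper action on a Gromov hyperbolic space. The measure classification of Choi--Kim \cite{CK} also concerns hypertransverse subgroups and their normal subgroups.

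\begin{theorem}\label{thm.ergodic}
Let $\Ga<G$ be a countable Zariski dense subgroup and $\nu$ a SAT measure on $\F_\theta$. Then the $\Ga$-action on $(\Hor_\theta,\nu\otimes du)$ is ergodic. More generally, a Zariski dense normal subgroup of $\Ga$ is ergodic on $(\Hor_\theta,\nu\otimes du)$ if and only if it is ergodic on $(\F_\theta,\nu)$.

In particular, $m_\nu^{\op{BR}}$ is ergodic whenever $\Ga$ is weakly $\theta$-transverse and $\nu$ is a conformal measure of divergence type.
\end{theorem}

The theorem covers all Zariski dense transverse subgroups. Since $\nu$ need not be conformal, it also covers the stationary measures above, with no moment condition. It is a higher rank counterpart of the work of Kaimanovich \cite{Kaimanovich}, who first used SAT to prove horospherical ergodicity, in $\op{CAT}(-1)$ spaces.

\subsection*{Horospherical actions on $\Ga\ba G$}
Let $\Ga$ be Zariski dense and $\theta$-transverse, and let $\nu$ be a conformal measure of divergence type on $\F_\theta$ for a proper linear form. Kim--Zimmer \cite[Sections 1.2 and 8]{KZ2} constructed an equivariant measurable section $s:\F_\theta\to\F_\Pi$, defined $\nu$-a.e. The conformal measure $s_*\nu$ defines a Burger--Roblin measure on $\Hor_\Pi=G/NM$, and hence an $NM$-invariant measure $\hat m^{\op{BR}}_{s_*\nu}$ on $\Ga\ba G$.

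\begin{corollary}\label{cor.NM}
The $NM$-action on $(\Ga\ba G,\hat m^{\op{BR}}_{s_*\nu})$ is ergodic.
\end{corollary}

In \cite[Theorem 1.12]{Kim} this is proved for $\Pi$-hypertransverse subgroups. Corollary \ref{cor.NM} applies, for instance, to Anosov subgroups with respect to any parabolic subgroup.

\subsection*{On the proofs}
We keep the strategy of \cite{KO,Kim}. If $\rho$ does not extend, then the self-joining of $\Ga$ is Zariski dense, and one shows that the essential subgroup of the graph measure is everything. As in \cite{Roblin,Kaimanovich,LO,Kim}, essential values come from conjugates $\ga h\ga^{-1}$ of a loxodromic element $h$. We find these conjugates with no auxiliary hyperbolic space. For a SAT measure, a set of positive measure can be expanded to almost full measure along a sequence whose repelling flag is any prescribed limit point. We prescribe the repelling flag of $h$.

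The geometric input for Theorem \ref{thm.SAT} is Lemma \ref{lem.nest}. It says that suitable translates of a small ball around a visibility point are nested, as shadows are in rank one. The visibility point thus plays the part of a contracting element in \cite{Coulon,Yang} and of a rank one element in \cite{Blayac}. Given nesting, we use the second moment and density arguments that are standard in Patterson--Sullivan theory (\cite{AS}, \cite{Roblin}, \cite{CZZ}, \cite{BCZZ}, \cite{KZ1}).

When $f$ is not injective, non-singularity no longer relates the two Radon--Nikodym cocycles by a coboundary. It gives only a one-sided bound between the measures of shadows. We amplify this bound, and then construct a free subsemigroup which grows too fast for $\rho(\Ga)$ to carry the given measure. This last step is modeled on McMillan's inequality for uniquely decodable codes \cite{McMillan}.

\subsection*{Organization}
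Section \ref{sec.pre} collects linear algebra and shadow estimates. Section \ref{sec.Myrberg} constructs the expanding sequences, and Section \ref{sec.ess} uses them to compute essential subgroups and prove Theorem \ref{thm.singular}. Section \ref{sec.weak} treats weakly transverse subgroups and proves Theorem \ref{thm.SAT}. The rigidity theorems are proved in Section \ref{sec.rigid} and the ergodicity theorems in Section \ref{sec.horo}.

\section{Preliminaries}\label{sec.pre}

Unless stated otherwise, $\Ga<G$ is a countable Zariski dense subgroup. We write $\lesssim$ and $\asymp$ for inequalities and equalities up to positive multiplicative constants.

\subsection*{Tits representations}
The following facts are standard; see \cite[Section 6]{Quint}, \cite[Section 3]{GGKW} and \cite{BQ}. For each $\alpha\in\theta$ there is an irreducible representation $\tau_\alpha:G\to\op{SL}(V_\alpha)$ on a Euclidean space, with highest weight $\chi_\alpha$, such that $\{\chi_\alpha:\alpha\in\theta\}$ is a basis of $\fa_\theta^*$. We write $gv=\tau_\alpha(g)v$ and $\|g\|_\alpha=\|\tau_\alpha(g)\|$.

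Each $\xi\in\F_\theta$ determines equivariantly a line $\R v_\xi^\alpha\subset V_\alpha$, and each $\eta\in\F_{\opp(\theta)}$ a line $\R\ell_\eta^\alpha\subset V_\alpha^*$. We take $v_\xi^\alpha$ and $\ell_\eta^\alpha$ of norm one. As $\alpha$ varies, these maps embed the two boundaries in products of projective spaces. The points $\xi,\eta$ are in general position if and only if $\ell_\eta^\alpha(v_\xi^\alpha)\ne0$ for all $\alpha\in\theta$. Moreover,
\begin{equation}\label{eq.tits}
\begin{gathered}
\chi_\alpha(\mu_\theta(g))=\log\|g\|_\alpha,\qquad\chi_\alpha(\sigma(g,\xi))=\log\|gv_\xi^\alpha\|,\\
\alpha(\mu(g))=2\log\|g\|_\alpha-\log\|{\wedge^2}\tau_\alpha(g)\|.
\end{gathered}
\end{equation}

We have $g_n\to\xi$ if and only if, for each $\alpha\in\theta$, every accumulation point of $\tau_\alpha(g_n)/\|g_n\|_\alpha$ has image $\R v_\xi^\alpha$. In that case a subsequence of $g_n^{-1}$ converges in $\F_{\opp(\theta)}$. The two conditions $g_n\to\xi$ and $g_n^{-1}\to\eta$ hold if and only if, up to signs,
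\begin{equation}\label{eq.rankone}
\tau_\alpha(g_n)/\|g_n\|_\alpha\to v_\xi^\alpha\otimes\ell_\eta^\alpha\quad\text{for all }\alpha\in\theta.
\end{equation}

\subsection*{Jordan projection and limit set}
A loxodromic $h\in G$ has an attracting point $h^+\in\F_\theta$ and a repelling point $h^-\in\F_{\opp(\theta)}$. We have $h^k\xi\to h^+$ as $k\to+\infty$ for all $\xi$ in general position with $h^-$. If $\la_\theta(h)$ is the image under $p_\theta$ of the Jordan projection of $h$, then
\begin{equation}\label{eq.eigen}
\ell^\alpha_{h^-}\circ\tau_\alpha(h)=\pm e^{\chi_\alpha(\la_\theta(h))}\ell^\alpha_{h^-}.
\end{equation}

\begin{theorem}[Benoist, \cite{Benoist1,Benoist2}]\label{thm.Benoist}
Every non-empty closed $\Ga$-invariant subset of $\F_\theta$ contains $\La^\theta$. The set $\La^\theta$ is the set of limits in $\F_\theta$ of sequences in $\Ga$, and is the closure of the set of attracting points of loxodromic elements of $\Ga$. The vectors $\la_\theta(h)$, for loxodromic $h\in\Ga$, generate a dense subgroup of $\fa_\theta$.
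\end{theorem}

In particular, the support of any quasi-invariant probability measure contains $\La^\theta$, and the $\Ga$-translates of an open set meeting $\La^\theta$ cover $\F_\theta$.

\subsection*{Shadows}
We use Quint's shadows \cite{Quint}. Set
$$t(g)=\sum_{\alpha\in\theta}\log\|g\|_\alpha,\qquad q(g,\xi)=\min_{\alpha\in\theta}\frac{\|gv_\xi^\alpha\|}{\|g\|_\alpha},\qquad O_\e(g)=\{g\xi:q(g,\xi)\ge\e\}.$$
Since $\|g\|_\alpha\ge1$, it follows from \eqref{eq.tits} that
\begin{equation}\label{eq.q}
t(g)\asymp\|\mu_\theta(g)\|\quad\text{and}\quad-\log q(g,\xi)\asymp\|\sigma(g,\xi)-\mu_\theta(g)\|.
\end{equation}
Equip $\F_\theta$ with the metric $\max_\alpha\min_\pm\|v_\xi^\alpha\pm v_{\xi'}^\alpha\|$. Then $q(g,\cdot)$ is $1$-Lipschitz. By the description of convergence above,
\begin{equation}\label{eq.contract}
\text{if $g_n\to x$ and $q(g_n,\cdot)\ge\e$ on $U$, then $g_n\xi\to x$ uniformly in $\xi\in U$.}
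\end{equation}

\begin{lemma}\label{lem.Zariski}
Let $\xi\in\F_\theta$.
\begin{enumerate}
\item Given finitely many non-zero linear maps $T_j$ defined on $V_{\alpha_j}$, $\alpha_j\in\theta$, there is $\ga\in\Ga$ with $T_jv^{\alpha_j}_{\ga\xi}\ne0$ for all $j$.
\item There are a finite set $F_0\subset\Ga$ and $\e_0>0$ such that $\max_{b\in F_0}q(g,b\xi)\ge2\e_0$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By irreducibility, each condition in (1) defines a non-empty Zariski open subset of $G$. As $G$ is Zariski connected, their intersection meets $\Ga$. For (2), apply (1) to each point of the product of the unit spheres of $\op{End}(V_\alpha)$, $\alpha\in\theta$, and use the compactness of this product.
\end{proof}

For a $(\Ga,\psi)$-quasi-conformal measure $\nu$ we write
$$w(\ga)=e^{-\psi(\mu_\theta(\ga))}\quad\text{and}\quad Z(T)=\sum_{\ga\in\Ga,\ t(\ga)\le T}w(\ga).$$
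The next two lemmas are essentially due to Quint \cite{Quint}.

\begin{lemma}[Shadow lemma]\label{lem.shadow}
Let $\nu$ be $(\Ga,\psi)$-quasi-conformal.
\begin{enumerate}
\item If $q(\ga,\cdot)\ge\e$ on a Borel set $E$, then $\nu(\ga E)\asymp w(\ga)\nu(E)$, with constants independent of $\ga\in\Ga$ and $E$. In particular, $\nu(O_\e(\ga))\lesssim w(\ga)$.
\item There are $\e_0,c_0>0$ such that $\nu\{\xi:q(\ga,\xi)\ge\e_0\}\ge c_0$ for all $\ga\in\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu(\ga E)\asymp\int_Ee^{-\psi(\sigma(\ga,\xi))}d\nu(\xi)$, so (1) follows from \eqref{eq.q}. For (2), apply Lemma \ref{lem.Zariski}(2) to a point $\xi\in\supp\nu$. The set in question contains the $\e_0$-ball around one of the finitely many points $b\xi\in\supp\nu$.
\end{proof}

\begin{lemma}\label{lem.poly}
If $\Ga$ is discrete, $\theta=\Pi$, and a $(\Ga,\psi)$-quasi-conformal measure $\nu$ exists, then $Z(T)\lesssim(1+T)^{\dim\fa}$ for $T\ge0$.
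\end{lemma}

\begin{proof}
Suppose that $kP\in O_{\e_0}(\ga)$ with $k\in K$. Then $\ga\in k(\exp u)nK$, where $n\in N$ and $u=\sigma(\ga,\ga^{-1}kP)$. By \eqref{eq.q}, $u-\mu(\ga)$ is bounded.

Let $\eta$ be the $A$-fixed point in general position with $eP$. We have $\ell_\eta^\alpha\circ\tau_\alpha(\exp u)=e^{\chi_\alpha(u)}\ell_\eta^\alpha$, and therefore
$$\|\ell_\eta^\alpha\circ\tau_\alpha(n)\|\le e^{-\chi_\alpha(u)}\|\ga\|_\alpha\le\e_0^{-1},\qquad|\ell_\eta^\alpha(nv_{eP}^\alpha)|=1.$$
So $|\ell^\alpha_{n^{-1}\eta}(v^\alpha_{eP})|\ge\e_0$ for all $\alpha\in\Pi$. This confines $n^{-1}\eta$ to a compact subset of the open cell $N\eta\simeq N$. Hence $\ga\in k(\exp\mu(\ga))Q$ for a fixed compact set $Q\subset G$.

By discreteness, the number of such $\ga$ with $\mu(\ga)$ in a given unit ball of $\fa$ is uniformly bounded. The shadows $O_{\e_0}(\ga)$ with $t(\ga)\le T$ thus have multiplicity $\lesssim(1+T)^{\dim\fa}$. Since $w(\ga)\lesssim\nu(O_{\e_0}(\ga))$ by Lemma \ref{lem.shadow}, the claim follows.
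\end{proof}

\section{Myrberg sequences}\label{sec.Myrberg}

In this section, $\nu$ is any $\Ga$-quasi-invariant probability measure on $\F_\theta$. By absolute continuity, for each fixed $g\in\Ga$,
\begin{equation}\label{eq.ac}
\nu(E_n)\to0\quad\Longrightarrow\quad\nu(gE_n)\to0.
\end{equation}
We first show that SAT can be checked locally.

\begin{lemma}\label{lem.local}
Let $U\subset\F_\theta$ be an open set meeting $\La^\theta$. Suppose that $\inf_{\ga\in\Ga}\nu(U-\ga^{-1}B)=0$ for every Borel set $B$ with $\nu(B)>0$. Then:
\begin{enumerate}
\item for $\alpha\in\theta$ and non-zero $\ell\in V_\alpha^*$, the set $H_\ell=\{\xi:\ell(v_\xi^\alpha)=0\}$ is null;
\item $\nu$ is SAT.
\end{enumerate}
In particular, \textup{(1)} holds for every SAT measure, and such a measure has no atoms.
\end{lemma}

\begin{proof}
Suppose that $\nu(H_\ell)>0$ and choose $\ga_n$ with $\nu(U-\ga_n^{-1}H_\ell)\to0$. Write $\ga_n^{-1}H_\ell=H_{\ell_n}$ with $\|\ell_n\|=1$, and pass to a subsequence so that $\ell_n\to\ell_\infty$. A point of $(U\cap\La^\theta)-H_{\ell_\infty}$ would have a neighborhood in $U$, of positive measure, disjoint from $H_{\ell_n}$ for all large $n$. So $U\cap\La^\theta\subset H_{\ell_\infty}$. Hence finitely many translates of $H_{\ell_\infty}$ cover $\La^\theta$, which contradicts Lemma \ref{lem.Zariski}(1). This proves (1).

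Choose a loxodromic $h\in\Ga$ with $h^+\in U$. By (1), almost every point is in general position with $h^-$, so $\nu(h^{-k}U)\to1$ as $k\to\infty$. Let $\nu(B)>0$ and choose $\ga_n$ with $\nu(U-\ga_n^{-1}B)\to0$. By \eqref{eq.ac},
$$\liminf_{n\to\infty}\nu((\ga_nh^k)^{-1}B)\ge\nu(h^{-k}U)\quad\text{for each }k.$$
This proves (2). For the last assertion, take $U=\F_\theta$.
\end{proof}

The next proposition takes the place of the Myrberg limit set in \cite{LO,Kim}.

\begin{proposition}\label{prop.Myrberg}
Suppose that $\nu$ is SAT. Let $\nu(B)>0$, $x\in\supp(\nu|_B)$ and $y\in\La^{\opp(\theta)}$. Then there is a sequence $\ga_n\in\Ga$ such that
$$\ga_n\to x,\qquad\ga_n^{-1}\to y,\qquad\nu(\ga_n^{-1}B)\to1.$$
\end{proposition}

\begin{proof}
Let $Y$ be the set of all $y\in\F_{\opp(\theta)}$ for which such a sequence exists. It is closed, by a diagonal argument. If $\ga_n$ works for $y$ and $g\in\Ga$, then $\ga_ng$ works for $g^{-1}y$, by \eqref{eq.rankone} and \eqref{eq.ac}. So $Y$ is $\Ga$-invariant, and by Theorem \ref{thm.Benoist} it suffices to show that $Y\ne\emptyset$.

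Let $B_n$ be the intersection of $B$ with the $1/n$-ball around $x$. Choose $\ga_n$ with $\nu(\ga_n^{-1}B_n)\ge1-2^{-n}$. By the Borel--Cantelli lemma, $\ga_n\xi\to x$ for a.e.\ $\xi$. Pass to a subsequence so that $\tau_\alpha(\ga_n)/\|\ga_n\|_\alpha\to T_\alpha\ne0$ for all $\alpha\in\theta$. Then $T_\alpha v_\xi^\alpha\in\R v_x^\alpha$ for a.e.\ $\xi$, and hence for all $\xi\in\supp\nu$. By Lemma \ref{lem.Zariski}(1), the map $V_\alpha\to V_\alpha/\R v_x^\alpha$ induced by $T_\alpha$ is zero. Therefore $\ga_n\to x$. A subsequence of $\ga_n^{-1}$ then converges, and its limit belongs to $Y$.
\end{proof}

\section{Essential subgroups and singularity of conformal measures}\label{sec.ess}

Let $\nu$ be $\Ga$-quasi-invariant and $\Ga_0<\Ga$. Following Schmidt \cite{Schmidt}, let $\ess_\nu^\theta(\Ga_0)$ be the set of $u\in\fa_\theta$ with the following property: whenever $\nu(B)>0$ and $\e>0$, there is $g\in\Ga_0$ such that
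$$\nu\{\xi\in B\cap g^{-1}B:\|\sigma(g,\xi)-u\|<\e\}>0.$$
By the cocycle identity this is a closed subgroup of $\fa_\theta$, called the \emph{essential subgroup}.

\begin{theorem}\label{thm.ess}
Let $\nu$ be a SAT measure for $\Ga$, and let $\Ga_0$ be a normal subgroup of $\Ga$ which is Zariski dense in $G$. Then $\ess_\nu^\theta(\Ga_0)=\fa_\theta$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.Benoist}, it suffices to show that $\la_\theta(h)\in\ess_\nu^\theta(\Ga_0)$ for every loxodromic $h\in\Ga_0$. Let $\nu(B)>0$ and $\e>0$. Take $\ga_n$ from Proposition \ref{prop.Myrberg} with $y=h^-$, and set $g_n=\ga_nh\ga_n^{-1}\in\Ga_0$.

The cocycle identity gives $\sigma(g_n,\ga_n\zeta)=\sigma(\ga_nh,\zeta)-\sigma(\ga_n,\zeta)$. If $\zeta$ is in general position with $h^-$, then by \eqref{eq.rankone} and \eqref{eq.eigen},
$$\chi_\alpha(\sigma(g_n,\ga_n\zeta))=\log\frac{\|\ga_nhv_\zeta^\alpha\|}{\|\ga_nv_\zeta^\alpha\|}\longrightarrow\log\frac{|\ell_{h^-}^\alpha(hv_\zeta^\alpha)|}{|\ell_{h^-}^\alpha(v_\zeta^\alpha)|}=\chi_\alpha(\la_\theta(h)).$$
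By Lemma \ref{lem.local}, this holds for a.e.\ $\zeta$. Together with \eqref{eq.ac}, it shows that the set $E_n$ of those $\zeta$ for which
$$\ga_n\zeta\in B,\qquad\ga_nh\zeta\in B,\qquad\|\sigma(g_n,\ga_n\zeta)-\la_\theta(h)\|<\e$$
has measure tending to $1$. For large $n$, the set $\ga_nE_n$ has positive measure, lies in $B\cap g_n^{-1}B$, and on it $\sigma(g_n,\cdot)$ is $\e$-close to $\la_\theta(h)$.
\end{proof}

We will use the following observation twice. If $\nu,\nu'$ are quasi-invariant and $\nu$ is ergodic, then
\begin{equation}\label{eq.dich}
\nu\perp\nu'\quad\text{or}\quad\nu\ll\nu'.
\end{equation}
Indeed, if $\nu'(E)=0<\nu(E)$, then $\Ga E$ is $\nu'$-null and $\nu$-conull.

\subsection*{Proof of Theorem \ref{thm.singular}}
Suppose that $\nu$ and $\nu'$ are not singular. By \eqref{eq.dich}, the density $D=d\nu/d\nu'$ exists, and $0<D<\infty$ holds $\nu$-a.e. By the chain rule, there is $C$ such that for all $g\in\Ga$ and $\nu$-a.e.\ $\xi$,
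$$|(\psi'-\psi)(\sigma(g,\xi))-\log D(g\xi)+\log D(\xi)|\le C.$$
Choose $L$ so that $B=\{|\log D|\le L\}$ has positive $\nu$-measure. The definition of the essential subgroup, applied to $B$, shows that $|\psi'-\psi|\le C+2L$ on $\ess_\nu^\theta(\Ga)$. Since $\ess_\nu^\theta(\Ga)=\fa_\theta$, we get $\psi'=\psi$. \qed

\section{Weakly transverse subgroups}\label{sec.weak}

By \eqref{eq.q}, a point $x_0\in\La^\theta$ is a visibility point if and only if, for sequences in $\Ga$,
\begin{equation}\label{eq.visible}
q(g_n^{-1},x_0)\to0\quad\Longrightarrow\quad g_n\to x_0.
\end{equation}
Also, $\mu_\theta|_\Ga$ is proper if and only if $t|_\Ga$ is.

\subsection*{Examples}
A boundary point of a properly convex domain $\Omega\subset\mathbb P(\R^d)$ is \emph{smooth} if it has a unique supporting hyperplane. It is \emph{strongly extremal} if it lies on no non-trivial segment in $\partial\Omega$.

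\begin{proposition}\label{prop.examples}
A Zariski dense discrete subgroup $\Ga<G$ is weakly $\theta$-transverse in each of the following cases.
\begin{enumerate}
\item $\Ga$ is $\theta$-regular, and some point of $\La^{\theta\cup\opp(\theta)}$ is in general position with all the others. This includes all $\theta$-transverse subgroups.
\item $G=\op{PSL}_d(\R)$, $\theta=\{\alpha_1,\alpha_{d-1}\}$, $\Ga$ preserves a properly convex domain $\Omega$, and $\La^\theta$ contains a flag $(p,H)$, where $p\in\partial\Omega$ is smooth and strongly extremal with supporting hyperplane $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Properness follows from regularity in (1) and from discreteness in (2). A sequence with $q(g_n^{-1},x_0)\to0$ leaves every finite subset of $\Ga$. To prove \eqref{eq.visible}, it suffices to show that every such sequence has a subsequence converging to $x_0$.

(1) Let $\tilde x$ be the given point and $x_0$ its image in $\F_\theta$. By regularity, we may assume that $g_n\to z\in\La^{\theta\cup\opp(\theta)}$ and that $g_n^{-1}$ converges. Let $\eta$ be the image of $z$ in $\F_{\opp(\theta)}$. By \eqref{eq.rankone},
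$$\min_\alpha|\ell_\eta^\alpha(v_{x_0}^\alpha)|=\lim_nq(g_n^{-1},x_0)=0.$$
So $z$ is not in general position with $\tilde x$. Hence $z=\tilde x$ and $g_n\to x_0$.

(2) Let $x_0=(p,H)$ and $H=\ker\ell_H$. We compute $\sigma$ and $\mu_\theta$ in $\R^d$ and its dual. Lift $g_n$ to matrices preserving a convex cone $\mathsf C$ over $\Omega$. We may assume that $g_n/\|g_n\|\to T$ and $g_n^{-1}/\|g_n^{-1}\|\to T'$. Then $T'T=0$, and the assumption on $g_n$ says that $T'p=0$ or $\ell_H\circ T=0$.

Suppose that $\ell_H\circ T=0$. Then $T\mathsf C\subset\overline{\mathsf C}\cap H$, which is the ray over $p$ by strong extremality. So $\op{im}T=p$, and hence $T'p=0$.

Suppose that $T'p=0$. For each $\ell$ in the dual cone, $\ell\circ T'$ is non-negative on $\mathsf C$ and vanishes on $p$, so it is a multiple of $\ell_H$ by smoothness. Such $\ell$ span the dual space, so $\ker T'=H$, and hence $\ell_H\circ T=0$.

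In either case we obtain both $\op{im}T=p$ and $\ker T'=H$. This means that $g_n\to(p,H)$.
\end{proof}

\begin{example}\label{ex.Benoist}
Condition (2) holds whenever $\Ga$ contains a rank one automorphism of $\Omega$ \cite[Definition 1.1]{Blayac}: take its attracting flag. Suppose in addition that $\Ga$ acts cocompactly on $\Omega$. By \cite[Theorem 1.6 and Proposition 1.7]{Blayac}, the Poincar\'e series of the Hilbert metric diverges at its critical exponent $\delta$, and the Patterson--Sullivan measure is concentrated on smooth points. The Hilbert displacement of $\ga$, and the Busemann cocycle at a smooth point $p$, agree up to bounded errors with the values of $u\mapsto(u_1-u_d)/2$ on $\mu_\theta(\ga)$ and on $\sigma(\ga,(p,H))$. So the image of this measure under $p\mapsto(p,H)$ is quasi-conformal of divergence type, for $\psi(u)=\delta(u_1-u_d)/2$.

This applies to Benoist's groups dividing non-strictly convex domains in $\mathbb P(\R^4)$ \cite{BenoistIV}, which are Zariski dense \cite{BenoistII} and of rank one \cite[Section 1.1]{Blayac}. They contain a diagonalizable $\Z^2$. The plane spanned by its logarithms contains, for each $k$, a ray on which the $k$-th and $(k+1)$-th largest coordinates coincide. Elements of $\Z^2$ near this ray have bounded $\alpha_k\circ\mu$. Thus these groups are not $\theta$-regular for any $\theta$.
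\end{example}

\subsection*{Nesting}
For the rest of this section, let $\Ga$ be weakly $\theta$-transverse with a visibility point $x_0$. Fix any $\e>0$ and set
$$S=\{\ga\in\Ga:q(\ga,x_0)\ge2\e\}.$$
Let $U$ be an open ball around $x_0$ of radius $r<\e$. Then $q(\ga,\cdot)\ge\e$ on $U$ for all $\ga\in S$. For $\ga,\ga'\in S$, we write
$$\ga\prec\ga'\quad\text{if}\quad t(\ga)\le t(\ga')\ \text{ and }\ \ga U\cap\ga'U\ne\emptyset.$$

\begin{lemma}\label{lem.nest}
One can choose $r$, a constant $c>0$ and a finite set $F\subset\Ga$ so that the following holds. If $\ga\prec\ga'$ and $g=\ga^{-1}\ga'$, then for all $\alpha\in\theta$:
\begin{enumerate}
\item $\|\ga'\|_\alpha\ge c\|\ga\|_\alpha\|g\|_\alpha$;
\item $\alpha(\mu(\ga'))\ge\alpha(\mu(\ga))+1$, unless $g\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for suitable $r$ and $F$, whenever $\ga\prec\ga'$ and $g\notin F$,
\begin{equation}\label{eq.align}
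\|\ga'\|_\alpha\ge\e\|\ga\|_\alpha\|g\|_\alpha\quad\text{and}\quad\alpha(\mu(g))\ge1-2\log\e\quad\text{for all }\alpha\in\theta.
\end{equation}
Suppose not. Since $t|_\Ga$ is proper, there are pairs $\ga_n,\ga_n'\in S$ violating \eqref{eq.align}, and points $x_n,x_n'\to x_0$, such that
$$t(\ga_n)\le t(\ga_n'),\qquad\ga_nx_n=\ga_n'x_n',\qquad t(g_n^{-1})\to\infty,$$
where $g_n=\ga_n^{-1}\ga_n'$. The cocycle identity gives $\sigma(g_n^{-1},x_n)=\sigma(\ga_n,x_n)-\sigma(\ga_n',x_n')$. For large $n$ we have $q(\ga_n',x_n')\ge\e$, so
$$\sum_{\alpha\in\theta}\log\|g_n^{-1}v_{x_n}^\alpha\|\le t(\ga_n)-t(\ga_n')-\#\theta\log\e\le-\#\theta\log\e.$$
As $t(g_n^{-1})\to\infty$, this forces $q(g_n^{-1},x_n)\to0$. By the Lipschitz property, $q(g_n^{-1},x_0)\to0$. Hence $g_n\to x_0$ by \eqref{eq.visible}.

In particular $\alpha(\mu(g_n))\to\infty$ for $\alpha\in\theta$. There are also unit vectors $u_n\in V_\alpha$ with $g_nu_n/\|g_n\|_\alpha\to v_{x_0}^\alpha$. Since $\ga_n\in S$,
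$$\|\ga_n'\|_\alpha\ge\|\ga_ng_nu_n\|\ge(2\e-o(1))\|\ga_n\|_\alpha\|g_n\|_\alpha.$$
So \eqref{eq.align} holds for large $n$. This contradiction proves the claim.

Now (1) holds for $g\notin F$. For the finitely many $g\in F$, it follows from $\|\ga\|_\alpha\le\|\ga'\|_\alpha\|g^{-1}\|_\alpha$. If $g\notin F$, then \eqref{eq.tits}, \eqref{eq.align} and the submultiplicativity of $\|{\wedge^2}\tau_\alpha(\cdot)\|$ give
$$\alpha(\mu(\ga'))\ge\alpha(\mu(\ga))+\alpha(\mu(g))+2\log\e\ge\alpha(\mu(\ga))+1.\qedhere$$
\end{proof}

We fix $U$ as in Lemma \ref{lem.nest}, and a $(\Ga,\psi)$-quasi-conformal measure $\nu$. Since $x_0\in\La^\theta$, we have $\nu(U)>0$. By Lemma \ref{lem.shadow},
\begin{equation}\label{eq.size}
\nu(\ga U)\asymp w(\ga)\quad\text{for }\ga\in S.
\end{equation}

\begin{lemma}[Vitali lemma]\label{lem.Vitali}
Every subset $\cG\subset S$ has a subset $\cC$ such that the sets $\ga U$, $\ga\in\cC$, are pairwise disjoint and
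$$\nu\Big(\bigcup_{\ga\in\cG}\ga U\Big)\lesssim\sum_{\ga\in\cC}w(\ga).$$
The implied constant does not depend on $\cG$.
\end{lemma}

\begin{proof}
Let $\ga\prec\ga'=\ga g$ and $\xi\in U$. Then
$$\|\ga gv_\xi^\alpha\|\ge\e\|\ga'\|_\alpha\ge c\e\|\ga\|_\alpha\|gv_\xi^\alpha\|,$$
so $q(\ga,g\xi)\ge c\e$. Therefore $\ga'U\subset O_{c\e}(\ga)$.

Enumerate $\cG$ in order of non-decreasing $t$, and keep an element if its translate of $U$ misses those of the elements already kept. Let $\cC$ be the set of elements kept. Each $\ga'\in\cG$ satisfies $\ga\prec\ga'$ for some $\ga\in\cC$. So the shadows $O_{c\e}(\ga)$, $\ga\in\cC$, cover the union, and Lemma \ref{lem.shadow}(1) applies.
\end{proof}

\subsection*{Counting}
Let $F_0$ be given by Lemma \ref{lem.Zariski}(2) for the point $x_0$. For $b\in F_0$ we have $q(\ga b,x_0)\asymp q(\ga,bx_0)$. So for $\e$ small enough,
\begin{equation}\label{eq.net}
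\ga F_0\cap S\ne\emptyset\quad\text{for all }\ga\in\Ga.
\end{equation}
We assume this for the rest of the section. Write $S_T=\{\ga\in S:t(\ga)\le T\}$ and $Z_S(T)=\sum_{\ga\in S_T}w(\ga)$.

\begin{lemma}\label{lem.count}
For each fixed $C\ge0$, we have $Z(T+C)\lesssim1+Z_S(T)\lesssim1+T$ for $T\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\ga_1,\dots,\ga_m\in S_{T+1}-S_T$ are distinct, that the sets $\ga_jU$ have a common point, and that $t(\ga_1)$ is minimal. By Lemma \ref{lem.nest}(1), $t(\ga_1^{-1}\ga_j)\le1-\#\theta\log c$. So $m$ is bounded independently of $T$, and \eqref{eq.size} gives
$$Z_S(T+1)-Z_S(T)\lesssim1.$$
Right multiplication by $F_0$ changes $\mu_\theta$ by a bounded amount. Thus \eqref{eq.net} gives $Z(T)\lesssim Z_S(T+C_0)$ for some $C_0$. These two estimates imply the lemma.
\end{proof}

\begin{lemma}\label{lem.conical}
Suppose that $\nu$ is of divergence type. Let $E$ be the set of points lying in $\ga U$ for infinitely many $\ga\in S$. Then $\nu(E)>0$. Moreover, each point of $E$ lies in sets $\ga U$, $\ga\in S$, of arbitrarily small diameter.
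\end{lemma}

\begin{proof}
By Lemma \ref{lem.count}, $Z_S(T)\to\infty$. If $\ga\prec\ga'=\ga g$ in $S_T$, then Lemma \ref{lem.nest}(1) shows that $\mu_\theta(\ga')-\mu_\theta(\ga)-\mu_\theta(g)$ is bounded. Hence $w(\ga')\asymp w(\ga)w(g)$ and $t(g)\le T+C$ for a constant $C$. For large $T$ we get
$$\sum_{\ga,\ga'\in S_T}\nu(\ga U\cap\ga'U)\lesssim\sum_{\substack{\ga,\ga'\in S_T\\ \ga\prec\ga'}}w(\ga')\lesssim Z_S(T)Z(T+C)\lesssim\Big(\sum_{\ga\in S_T}\nu(\ga U)\Big)^2.$$
The Kochen--Stone lemma \cite{KS} states that if $\sum_n\nu(A_n)=\infty$, then
$$\nu(\limsup_nA_n)\ge\limsup_{m\to\infty}\frac{(\sum_{i\le m}\nu(A_i))^2}{\sum_{i,j\le m}\nu(A_i\cap A_j)}.$$
Enumerating $S$ in order of non-decreasing $t$, we obtain $\nu(E)>0$.

Let $\xi\in E$. Choose $\ga_1,\ga_2,\ldots\in S$ with $\xi\in\ga_jU$, with $t(\ga_j)$ increasing, and with $\ga_j^{-1}\ga_{j+1}\notin F$. By Lemma \ref{lem.nest}(2), $\alpha(\mu(\ga_j))\to\infty$ for all $\alpha\in\theta$. So a subsequence converges in $\F_\theta$, and along it the diameter of $\ga_jU$ tends to $0$ by \eqref{eq.contract}.
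\end{proof}

\subsection*{Proof of Theorem \ref{thm.SAT}}
Suppose that $\nu$ is of divergence type, and let $E$ be as in Lemma \ref{lem.conical}. We first show that for every Borel set $B\subset E$ with $\nu(B)>0$,
\begin{equation}\label{eq.density}
\inf_{\ga\in\Ga}\nu(U-\ga^{-1}B)=0.
\end{equation}
Otherwise, Lemma \ref{lem.shadow}(1) gives $w(\ga)\lesssim\nu(\ga U-B)$ for all $\ga\in S$. Let $Q\subset B$ be a compact set of positive measure and $W\supset Q$ any open set. By Lemma \ref{lem.conical}, the translates of $U$ by $\cG=\{\ga\in S:\ga U\subset W\}$ cover $Q$. With $\cC$ as in Lemma \ref{lem.Vitali},
$$\nu(Q)\lesssim\sum_{\ga\in\cC}w(\ga)\lesssim\sum_{\ga\in\cC}\nu(\ga U-B)\le\nu(W-Q).$$
The constants do not depend on $W$, and the right side can be made arbitrarily small. This contradiction proves \eqref{eq.density}.

Taking $B=E$, we see that the invariant set $\Ga E$ contains almost all of $U$. Since $\Ga U=\F_\theta$, it is conull. So every set of positive measure has a translate meeting $E$ in positive measure, and \eqref{eq.density} holds for all $B$ with $\nu(B)>0$. By Lemma \ref{lem.local}, $\nu$ is SAT.

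Conversely, suppose that $\sum_\ga w(\ga)<\infty$, and let $\e_0,c_0$ be as in Lemma \ref{lem.shadow}(2). For some finite $F_1\subset\Ga$, the complement $B$ of $\bigcup_{\ga\notin F_1}O_{\e_0}(\ga)$ has positive measure. Then $\nu(\ga^{-1}B)\le1-c_0$ for all $\ga\notin F_1$. By Proposition \ref{prop.Myrberg}, $\nu$ is not SAT.

Finally, let $\nu,\nu'$ be $(\Ga,\psi)$-conformal of divergence type. Their average $\nu''$ is also conformal of divergence type, so it is ergodic. The invariant function $d\nu/d\nu''$ is therefore constant, and $\nu=\nu'$. \qed

\section{Singularity of the graph-conformal measure}\label{sec.rigid}

We now prove Theorems \ref{thm.main} and \ref{thm.general}. In both, $\Ga<G_1$ is Zariski dense and $\nu_1$ is a SAT $(\Ga,\psi_1)$-quasi-conformal measure; for Theorem \ref{thm.main} this follows from Theorem \ref{thm.SAT}. Let $\nu_2$ be a $(\rho(\Ga),\psi_2)$-quasi-conformal measure which is not singular to $f_*\nu_1$. Throughout the section we assume, for a contradiction, that $\rho$ does not extend to an isomorphism.

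\subsection*{The self-joining}
Following \cite{KO}, set
$$G=G_1\times G_2,\qquad\Ga_\rho=\{(\ga,\rho(\ga)):\ga\in\Ga\},\qquad\nu_\rho=(\id\times f)_*\nu_1.$$
We identify $\Ga$ with $\Ga_\rho$. For $\theta=\theta_1\cup\theta_2$, we have $\F_\theta=\F_{\theta_1}\times\F_{\theta_2}$ and $\fa_\theta=\fa_{\theta_1}\oplus\fa_{\theta_2}$. We use the Tits representations of the two factors. A subscript $i$ on $t,q,w,Z$ refers to the factor $G_i$. Thus $q=\min(q_1,q_2)$, and balls in $\F_\theta$ are products of balls.

\begin{lemma}[Dal'Bo--Kim, \cite{DK}]
The subgroup $\Ga_\rho$ is Zariski dense in $G$.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the Lie algebra of the Zariski closure, and $\fg_i=\op{Lie}G_i$. The projection of $\mathfrak h$ to $\fg_i$ is a non-zero ideal, so it is all of $\fg_i$. If $\mathfrak h$ is proper, then the ideals $\mathfrak h\cap\fg_i$ vanish, and $\mathfrak h$ is the graph of an isomorphism $J:\fg_1\to\fg_2$. Since $\Ga_\rho$ normalizes $\mathfrak h$, we have $\op{Ad}\rho(\ga)=J(\op{Ad}\ga)J^{-1}$. As the centers are trivial, $\rho$ extends, contrary to our assumption.
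\end{proof}

We regard $\psi_1,\psi_2$ as linear forms on $\fa_\theta$ through the two projections. Then $\nu_\rho$ is SAT and $(\Ga_\rho,\psi_1)$-quasi-conformal. Put $\varphi=\psi_1-\psi_2$, so that
$$w_2(\ga)=e^{\varphi(\mu_\theta(\ga))}w_1(\ga).$$
We claim that $\varphi\ne0$. Otherwise $\psi_1=0$, and $\nu_1(\ga^{-1}B)\lesssim\nu_1(B)$ for all $\ga$ and $B$. Since $\nu_1$ has no atoms, there are sets $B$ of arbitrarily small positive measure, and this contradicts SAT.

The measure $f_*\nu_1$ is ergodic, so $f_*\nu_1\ll\nu_2$ by \eqref{eq.dich}. Let $D=df_*\nu_1/d\nu_2$.

\subsection*{Proof of Theorem \ref{thm.general} and Theorem \ref{thm.main}(a)}
Choose an invariant conull Borel set $X\subset\F_{\theta_1}$ on which $f$ is Borel, equivariant and injective. By the Lusin--Souslin theorem, $f(X)$ is Borel and $f^{-1}$ is Borel on it. Since $f_*\nu_1\ll\nu_2$, the invariant set $f(X)$ has positive $\nu_2$-measure. Let $\nu'$ be the normalization of $(f^{-1}\times\id)_*(\nu_2|_{f(X)})$. It is $(\Ga_\rho,\psi_2)$-quasi-conformal, and $\nu_\rho\ll\nu'$. Theorem \ref{thm.singular} gives $\varphi=0$, a contradiction. \qed

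\subsection*{Non-injective boundary maps}
By Theorem \ref{thm.Benoist}, there is a loxodromic $h\in\Ga_\rho$ with $\varphi(\la_\theta(h))\ne0$. The following lemma holds for any such $h$.

\begin{lemma}\label{lem.amplify}
Let $B\subset\F_{\theta_1}\times\{D\le L\}$ be a Borel set, for some $L<\infty$. Let $\ga_n\in\Ga_\rho$ be a sequence which converges in $\F_\theta$ and satisfies $\ga_n^{-1}\to h^-$ and $\nu_\rho(\ga_n^{-1}B)\to1$. Then $\varphi(\mu_\theta(\ga_n))\to+\infty$.
\end{lemma}

\begin{proof}
Let $\e_0,c_0$ be given by Lemma \ref{lem.shadow}(2) for $\nu_\rho$. Suppose that $\nu_\rho(\ga^{-1}B)\ge1-c_0/2$. Then $E=\ga^{-1}B\cap\{q(\ga,\cdot)\ge\e_0\}$ has measure at least $c_0/2$. The second coordinate of each point of $\ga E$ lies in $O_{\e_0}(\rho(\ga))\cap\{D\le L\}$. By Lemma \ref{lem.shadow}(1), applied to $\nu_\rho$ and to $\nu_2$,
$$w_1(\ga)\lesssim\nu_\rho(\ga E)\le L\,\nu_2(O_{\e_0}(\rho(\ga)))\lesssim w_2(\ga).$$
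So there is a constant $C$ such that $\varphi(\mu_\theta(\ga))\ge-C$ for all such $\ga$.

Fix $k\in\Z$. By \eqref{eq.ac}, this bound applies to $\ga=\ga_nh^k$ for all large $n$. By \eqref{eq.rankone} and \eqref{eq.eigen},
$$\frac{\|\ga_nh^k\|_\alpha}{\|\ga_n\|_\alpha}\longrightarrow\|\ell_{h^-}^\alpha\circ\tau_\alpha(h^k)\|=e^{k\chi_\alpha(\la_\theta(h))}.$$
That is, $\mu_\theta(\ga_nh^k)-\mu_\theta(\ga_n)\to k\la_\theta(h)$. Therefore
$$\liminf_{n\to\infty}\varphi(\mu_\theta(\ga_n))\ge-C-k\varphi(\la_\theta(h)).$$
Since $k\in\Z$ is arbitrary and $C$ does not depend on $k$, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.main}(b)}
Since $\rho$ is faithful, Lemma \ref{lem.poly} or Lemma \ref{lem.count}, applied to $\rho(\Ga)$ and $\nu_2$, shows that
\begin{equation}\label{eq.polygrowth}
Z_2(T)=\sum_{\ga\in\Ga,\ t_2(\ga)\le T}w_2(\ga)\quad\text{grows at most polynomially in }T.
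\end{equation}

Let $x_0\in\F_{\theta_1}$ be a visibility point of $\Ga$. By Theorem \ref{thm.Benoist}, it is the first coordinate of a point $\tilde x_0$ in the limit set of $\Ga_\rho$. By Lemma \ref{lem.Zariski}(1), we may replace $h$ by a conjugate so that $h^-$ is in general position with $\tilde x_0$. Define $\e>0$ by
$$3\e=\min_{\alpha\in\theta}|\ell_{h^-}^\alpha(v_{\tilde x_0}^\alpha)|.$$
Let $S\subset\Ga$ and the ball $U\subset\F_{\theta_1}$, of radius $r<\e$, be as in Lemma \ref{lem.nest} for this $\e$. Let $\tilde U\subset U\times\F_{\theta_2}$ be the open ball of radius $r$ around $\tilde x_0$. Then $\nu_\rho(\tilde U)>0$. For $R>0$, set
$$\cG_R=\{\ga\in\Ga_\rho:q(\ga,\tilde x_0)\ge2\e,\ \ \ga\tilde U\subset\tilde U,\ \ \varphi(\mu_\theta(\ga))\ge R\}\subset S.$$

\medskip
\noindent{\bf Claim.} For every $R$, the sets $\ga\tilde U$, $\ga\in\cG_R$, cover $\nu_\rho$-almost all of $\tilde U$.
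\medskip

Suppose not. Then there is a Borel set $B\subset\tilde U$ of positive measure which misses all these sets. Shrinking $B$, we may assume that $B\subset\F_{\theta_1}\times\{D\le L\}$ for some $L$. Choose $x\in B\cap\supp(\nu_\rho|_B)$. By Proposition \ref{prop.Myrberg}, there is a sequence with
$$\ga_n\to x,\qquad\ga_n^{-1}\to h^-,\qquad\nu_\rho(\ga_n^{-1}B)\to1.$$
By \eqref{eq.rankone}, $q(\ga_n,\tilde x_0)\to3\e$, so $q(\ga_n,\cdot)\ge\e$ on $\tilde U$ for large $n$. Since $\tilde U$ is a neighborhood of $x$, \eqref{eq.contract} gives $\ga_n\tilde U\subset\tilde U$ for large $n$. With Lemma \ref{lem.amplify}, we conclude that $\ga_n\in\cG_R$ for large $n$. But then $\ga_n^{-1}B$ misses $\tilde U$, which contradicts $\nu_\rho(\ga_n^{-1}B)\to1$. This proves the claim.

\medskip
Projecting to the first factor, we get $\nu_1(\bigcup_{\ga\in\cG_R}\ga U)\ge\nu_\rho(\tilde U)$. By Lemma \ref{lem.Vitali}, there is a finite set $\cC\subset\cG_R$ such that the sets $\ga U$, $\ga\in\cC$, are disjoint and $\sum_{\ga\in\cC}w_1(\ga)\ge c_1$. Here $c_1>0$ does not depend on $R$. Hence
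\begin{equation}\label{eq.heavy}
\sum_{\ga\in\cC}w_2(\ga)\ge c_1e^R.
\end{equation}

The sets $\ga\tilde U$, $\ga\in\cC$, are disjoint subsets of $\tilde U$. For $g=\ga_1\cdots\ga_k$ with $\ga_j\in\cC$, the point $g\tilde x_0$ lies in $\ga_1\tilde U$, so $g$ determines $\ga_1$. By induction, distinct words of length $k$ in $\cC$ give distinct elements of $\Ga$.

Each point $\ga_{j+1}\cdots\ga_k\tilde x_0$ lies in $\tilde U$, where $q(\ga_j,\cdot)\ge\e$. So
$$\e^k\prod_j\|\ga_j\|_\alpha\le\|gv_{\tilde x_0}^\alpha\|\le\|g\|_\alpha\le\prod_j\|\ga_j\|_\alpha\quad\text{for all }\alpha\in\theta.$$
It follows that $w_2(g)\ge c_2^k\prod_jw_2(\ga_j)$, where $c_2>0$ depends only on $\e$ and $\psi_2$. It also follows that $t_2(g)\le kT_0$, where $T_0=\max_{\ga\in\cC}t_2(\ga)$. Summing over all words of length $k$ and using \eqref{eq.heavy}, we obtain
$$Z_2(kT_0)\ge(c_1c_2e^R)^k\quad\text{for all }k\ge1.$$
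Neither $c_1$ nor $c_2$ depends on $R$, so we may choose $R$ with $c_1c_2e^R\ge2$. This contradicts \eqref{eq.polygrowth}. \qed

\begin{remark}\label{rmk.branched}
Faithfulness cannot be omitted in (b). Take a non-constant holomorphic map between closed hyperbolic Riemann surfaces which has a branch point. It induces a homomorphism $\rho$ from one cocompact Fuchsian group onto a finite index subgroup of another. By the Riemann--Hurwitz formula, $\rho$ is not injective. The map lifts to a $\rho$-equivariant holomorphic self-map of the disk; let $f$ be its radial limit.

By ergodicity, the values of $f$ lie a.e.\ on the circle or a.e.\ in the open disk. In the second case, the hyperbolic distance between $f(\xi)$ and $f(\xi')$ would be a.e.\ constant by double ergodicity. By separability this constant would be zero, making the map constant. So $f$ is the boundary map of an inner function, and it sends the Lebesgue measure to a harmonic measure, which is conformal up to a bounded density.
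\end{remark}

\section{Horospherical foliations and Burger--Roblin measures}\label{sec.horo}

The passage from essential subgroups to ergodicity is due to Schmidt \cite{Schmidt}. We include the short argument, since $\nu$ is not assumed to be conformal.

\subsection*{Proof of Theorem \ref{thm.ergodic}}
Let $\Ga_0$ be a Zariski dense normal subgroup of $\Ga$. We show that every bounded measurable $\Ga_0$-invariant function $\Phi:\Hor_\theta\to\R$ agrees a.e.\ with a function of $\xi$ alone.

Translations in $\fa_\theta$ commute with $\Ga_0$. After convolving in $u$ with a smooth approximate identity, we may therefore assume that $\Phi(\xi,\cdot)$ is Lipschitz uniformly in $\xi$. We may also assume that for a.e.\ $\xi$,
$$\Phi(g\xi,u+\sigma(g,\xi))=\Phi(\xi,u)\quad\text{for all }g\in\Ga_0\text{ and }u\in\fa_\theta.$$
Suppose that $\Phi(\xi,\cdot)$ is non-constant for a set of $\xi$ of positive measure. By separability, there are $u,u'\in\fa_\theta$, real numbers $a<a'$ and a set $B$ of positive measure on which $\Phi(\cdot,u)\le a$ and $\Phi(\cdot,u')\ge a'$.

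By Theorem \ref{thm.ess}, $u'-u\in\ess_\nu^\theta(\Ga_0)$. So for each $\e>0$, there are $g\in\Ga_0$ and a positive measure set of $\xi\in B\cap g^{-1}B$ with $\|u+\sigma(g,\xi)-u'\|<\e$. For almost every such $\xi$,
$$a\ge\Phi(\xi,u)=\Phi(g\xi,u+\sigma(g,\xi))\ge a'-O(\e).$$
This is impossible for small $\e$.

Hence $\Ga_0$ is ergodic on $(\Hor_\theta,\nu\otimes du)$ if and only if it is ergodic on $(\F_\theta,\nu)$. The latter holds for $\Ga_0=\Ga$, because $\nu$ is SAT. The assertion about weakly transverse subgroups now follows from Theorem \ref{thm.SAT}. \qed

\subsection*{Proof of Corollary \ref{cor.NM}}
By Proposition \ref{prop.examples} and Theorem \ref{thm.SAT}, $\nu$ is SAT, and hence so is $s_*\nu$. Theorem \ref{thm.ergodic}, applied with $\Pi$ in place of $\theta$, shows that $\Ga$ is ergodic on $(G/NM,m^{\op{BR}}_{s_*\nu})$. The $\Ga$-invariant subsets of $G/NM$ correspond to the $NM$-invariant subsets of $\Ga\ba G$, and this correspondence preserves null sets. \qed

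\end{document}
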